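\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\proofend}{\hspace*{\fill}$\Box$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inf}{\mathrm{Inf}}

\title{Most norms have $\frac d2\,n(\log n-2\log\log n)+O(n)$ unit distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $d\ge2$ and for most norms on $\R^d$, in the sense of
Baire category, the maximum number of unit distances among $n$ points is
$\frac d2n(\log_2n-2\log_2\log_2n)+O(n)$. Previously only the leading term was
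known. In the plane it follows that a typical norm minimizes the number of unit
distances among all norms, up to an additive $O(n)$.
\end{abstract}

\section{Introduction}

How few unit distances can a norm allow? For a norm $\|.\|$ on $\R^d$, let
$u_{\|.\|}(n)$ be the largest number of pairs at distance $1$ in an $n$-point
set. Erd\H{o}s \cite{Erd} conjectured in 1946 that this is $n^{1+o(1)}$ for the
Euclidean plane. The conjecture was disproved in 2026 by OpenAI (see
\cite{Remarks}), and Sawin \cite{Saw} obtained more than $n^{1.014}$ unit
distances for infinitely many $n$. The classical upper bound is $O(n^{4/3})$
\cite{SST}, and a smaller exponent is announced in \cite{OAI}.

Typical norms behave quite differently. Matou\v{s}ek \cite{Mat} proved that
most\footnote{We identify a norm with its unit ball, and we measure the distance
of two unit balls by the Hausdorff metric. A property holds for \emph{most
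norms} if the norms lacking it form a countable union of nowhere dense sets. The
space of norms is a Baire space, so countably many such properties hold
simultaneously on a dense set.} norms on $\R^2$ satisfy
$u_{\|.\|}(n)=O(n\log n\log\log n)$; all our logarithms are binary. Alon,
Buci\'c, and Sauermann \cite{ABS} improved and extended this to
$$u_{\|.\|}(n)\le \tfrac d2\,n\log n$$
for most norms on $\R^d$, and they gave the lower bound
$(\frac{d-1}2-o(1))n\log n$ for all norms. Greilhuber, Schildkraut, and Tidor
\cite{GST} raised the lower bound to $(\frac d2-o(1))n\log n$.

Thus the leading term is settled. The point sets in \cite{GST}, however, miss
the upper bound by a term of order $n\log\log n$. They have at most $2^kk^2$
points in the plane, or $2^kk^{3(d-1)}$ points in $\R^d$, with
$\frac d2k-O(1)$ unit distances per point. We show that a loss of this order
cannot be avoided, and we determine its coefficient in every dimension.

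\begin{theorem}\label{t:main}
For every $d\ge2$, most norms $\|.\|$ on $\R^d$ satisfy
$$u_{\|.\|}(n)=\frac d2\,n\bigl(\log n-2\log\log n\bigr)+O(n)$$
for all $n\ge2$, where the implicit constant depends only on $d$. For $d=2$ the
lower bound holds for every norm.
\end{theorem}

The main work is in the upper bound. From the geometry we use only strict
convexity and one result of \cite{ABS}, whose method goes back to \cite{Mat}:
for most norms, the unit vectors in any finite configuration split into $d$ sets
that are linearly independent over $\Q$. Each of these sets accounts for at most
$\frac12n\log n$ pairs, with equality for a cube. Our task is to show that the
$d$ sets cannot all come too close to equality on the same point set. This is
the content of Proposition~\ref{p:main}.

Roughly speaking, the proof recovers the structure of the examples from
\cite{GST}. These are sums of a $k$-dimensional cube and a small ``fiber''. Each
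direction of the cube is used by $d$ unit vectors, and the differences of these
vectors are almost periods of the fiber. In Section~\ref{s:iso} we prove an
isoperimetric inequality which says that fibers of size $N$ and of bounded
dimension cost $\log N-O(1)$ in the average degree. In Section~\ref{s:twins} we
show that in a nearly extremal set the unit vectors must be grouped as in the
examples. In Section~\ref{s:fibers} we deduce that there are fibers of size about
$\log^2n$. Section~\ref{s:proof} derives the theorem. The planar construction
given there is that of \cite{GST}. For $d\ge3$ we use a variant of their result
that most norms have arbitrarily large complete bipartite graphs $K_{d,k}$ of
unit distances.

We do not determine the linear term. It would also be interesting to know
whether the lower bound holds for every norm when $d\ge3$, or whether typical
norms cease to be the extremal ones there.

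\section{An isoperimetric inequality with remainder terms}\label{s:iso}

In Sections~\ref{s:iso}--\ref{s:fibers} everything takes place in a
finite-dimensional vector space $V$ over $\Q$, and all implicit constants are
absolute. We write $\pm B$ for $B\cup(-B)$. Here is the combinatorial result
that we need.

\begin{prop}\label{p:main}
There is a constant $C$ with the following property. Let $t\in\{2,3\}$, let
$B_1,\ldots,B_t\subset V$ be linearly independent sets such that the sets
$\pm B_i$ are pairwise disjoint, and let $S=\bigcup_i\pm B_i$. Suppose that
\begin{itemize}
\item for $t=2$, no nonzero vector has three representations $v-v'$ with
$v,v'\in S$;
\item for $t=3$, no three points of $S$ are collinear.
\end{itemize}
Then every set $P\subset V$ of $n\ge2$ points has at most
$\frac t2n(\log n-2\log\log n+C)$ unordered pairs with difference in $S$.
\end{prop}

We begin with a single direction. Let $A\subset V$ be finite and let $v\neq0$. A
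\emph{$v$-edge} of $A$ is a pair $\{x,x+v\}\subseteq A$, and $e_A(v)$ is the
number of $v$-edges. For a subspace $W$ with $v\notin W$ we set $W^v:=W+\Q v$
and
$$h_A(v,W):=\sum_{x\in A}\log\frac{|A\cap(x+W^v)|}{|A\cap(x+W)|},\qquad
\delta_A(v,W):=h_A(v,W)-2e_A(v).$$
If $X$ is a uniformly random point of $A$, then $h_A(v,W)/|A|$ is the
conditional entropy of $X\bmod W$ given $X\bmod W^v$. We have the following
properties; the first two hold because conditioning does not increase entropy.
\begin{itemize}
\item[(H1)] $h_{A\cup A'}(v,W)\ge h_A(v,W)+h_{A'}(v,W)$ for disjoint $A,A'$.
\item[(H2)] $h_A(v,W)\le h_A(v,W')$ if $W\subseteq W'$ and $v\notin W'$.
\item[(H3)] If $b_1,b_2,\ldots$ is a basis of $V$ and $W_j$ is the span of
$b_1,\ldots,b_j$, then $\sum_jh_A(b_j,W_{j-1})=|A|\log|A|$.
\end{itemize}
The cosets of $W$ are called \emph{layers} in the next lemma.

\begin{lemma}\label{l:line}
We have $\delta_A(v,W)\ge0$. Moreover, one can mark $O(\delta_A(v,W))$ points of
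$A$ so that every coset of $W^v$ is of one of the following two types.
\begin{itemize}
\item[\rm(a)] Its unmarked points lie in a single layer and are incident to no
$v$-edge.
\item[\rm(b)] It contains a layer $L$ such that each of its unmarked points is
incident to exactly one $v$-edge, and this edge joins $L$ to $L+v$.
\end{itemize}
\end{lemma}

\heading{Proof. } We may assume that $A$ lies in one coset of $W^v$. Let
$N=|A|$, $e=e_A(v)$, and $\eps=\delta_A(v,W)/N$. Let $H=h_A(v,W)/N$ be the entropy
of the layer of a random point, and let $L_0$ be a layer with the largest number
of points, say $pN$. The direction $v$ orders the layers linearly. We charge an
edge $\{x,x+v\}$ to $x$ if the layer of $x$ precedes $L_0$, and to $x+v$
otherwise. No point is charged twice and no point of $L_0$ is charged, so
$e\le(1-p)N$.

We have $H\ge\log(1/p)$ and $H\ge H_2(p)$, where $H_2$ is the binary entropy
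function. The function $\log(1/p)-2(1-p)$ vanishes at $\frac12$ and has
derivative below $-0.8$ on $(0,\frac12]$. The function $H_2(p)-2(1-p)$ is
strictly concave and vanishes at $\frac12$ and at $1$. Hence
\begin{equation}\label{e:gap}
\eps\ge H-2(1-p)=\Omega\bigl(\min(|p-\tfrac12|,1-p)\bigr),
\end{equation}
and in particular $\eps\ge0$. We may assume that $\eps$ is small, for otherwise
we mark all points. If $1-p=O(\eps)$, we mark the points outside $L_0$ and their
neighbors along $v$-edges, and (a) holds.

Otherwise $p=\frac12+O(\eps)$. We write $H=H_2(p)+(1-p)H'$, where $H'$ is the
entropy of the layer of a random point of $A\setminus L_0$. Since
$H_2(p)=1-O(\eps)$ and $H\le2(1-p)+\eps$, we get $H'=O(\eps)$. By the inequality
$H\ge2(1-p)$ applied to $A\setminus L_0$, all but $O(\eps N)$ points of $A$ lie
in two layers. Further, $2e=(H-\eps)N\ge(1-O(\eps))N$, and only $O(\eps N)$ edges
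meet the other layers. So the two layers are of the form $L,L+v$, and they are
joined by $N/2-O(\eps N)$ edges. We mark the points not covered by these edges
and their neighbors, and (b) holds.
\proofend

Together with (H3), the lemma gives
\begin{equation}\label{e:basic}
\sum_{b\in B}2e_A(b)\le|A|\log|A|\quad\mbox{for every linearly independent set }B.
\end{equation}
This is the inequality used in \cite{ABS}, a consequence of the
edge-isoperimetric inequality of Bollob\'as and Leader \cite{BL}. The derivation
follows the standard entropy proof for the cube (see \cite[Chapter~4]{BLM}).

We add two remainder terms to (\ref{e:basic}). In each coset of $W$ we divide
the points $x\in A$ into those with $x+v\in A$ and the others. The points of the
smaller class (of the first class in case of a tie) are the \emph{minority
points} for $v$, and $\mu_A(v,W)$ is their total number over all cosets. This
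number cannot decrease when $W$ grows, and Lemma~\ref{l:line} shows that
$\mu_A(\pm v,W)=O(\delta_A(v,W))$. Next, the \emph{score} of a partition $\FF$ of
$A$ is
$$\sigma(\FF):=\sum_{F\in\FF}|F|\bigl(\log|F|-8\dim F\bigr),$$
where $\dim F$ is the affine dimension. The parts need not be parallel to one
another.

\begin{lemma}\label{l:flag}
There is a constant $\gamma>0$ such that the following holds. Let
$b_1,\ldots,b_k$ be linearly independent, let $W_j$ be the span of
$b_1,\ldots,b_j$, and let $\FF$ be a partition of $A$. Then
$$\sum_{j}2e_A(b_j)+\gamma\sum_{j}\bigl(\mu_A(b_j,W_{j-1})+\mu_A(-b_j,W_{j-1})\bigr)
+\sigma(\FF)\le|A|\log|A|.$$
\end{lemma}

\heading{Proof. } We may assume that the $b_j$ form a basis. We abbreviate
$h_j(A):=h_A(b_j,W_{j-1})$ and
$$g_j(A):=2e_A(b_j)+\gamma\mu_A(b_j,W_{j-1})+\gamma\mu_A(-b_j,W_{j-1}).$$
By Lemma~\ref{l:line} we can fix $\gamma\le1$ so that $h_j\ge g_j$ for all finite
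sets. Adding one point to a set increases $e$ and $\mu$ by at most $2$ each, and
so it increases $g_j$ by at most $8$.

Let us call $j$ a \emph{pivot} of $F\in\FF$ if the span of $F-F$ has different
intersections with $W_j$ and with $W_{j-1}$. There are exactly $\dim F$ pivots,
and $h_j(F)=0$ if $j$ is not one of them. Let $A_j$ be the union of the parts for
which $j$ is not a pivot. By (H1),
$$h_j(A)\ge h_j(A_j)+\sum_{F\in\FF}h_j(F)\ge g_j(A)-8|A\setminus A_j|
+\sum_{F\in\FF}h_j(F).$$
We sum over $j$, using (H3) for $A$ and for each $F$, and the identity
$\sum_j|A\setminus A_j|=\sum_F|F|\dim F$.
\proofend

\section{Pairing up the directions}\label{s:twins}

We now start the proof of Proposition~\ref{p:main}. Let $C$ be large, and let
$P$ be a counterexample with the smallest $n$. The pairs with difference in $S$
are the \emph{edges} of $P$. We set
$$m:=\log n,\qquad D(x):=\{v\in S:x+v\in P\},\qquad \deg x:=|D(x)|.$$
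By (\ref{e:basic}) we have $2\log m>C$, so $n$ is large. Deleting a point does
not give a counterexample, and $\log n-2\log\log n$ is increasing for large $n$.
Hence
\begin{equation}\label{e:mindeg}
\deg x\ge m/2\quad\mbox{for all }x\in P.
\end{equation}

We extend each $B_i$ to a basis of $V$ by vectors outside $P-P$, keeping the sets
$\pm B_i$ disjoint. This creates no edges, and the two assumptions on $S$ will be
used only for vectors that occur as edges.

The \emph{weight} of a vector is $w(v):=2e_P(v)/n$, and $w(B)$ is the total weight
of a set $B$. Let $\Phi\ge0$ be the maximum of $\sigma(\FF)/n$ over all partitions
of $P$. By Lemma~\ref{l:flag}, every basis $B$ has a nonnegative \emph{loss}
$$\ell(B):=m-\Phi-w(B).$$
We define $\kappa:=1+\frac1t\sum_i\ell(B_i)\geq 1$. The assumption that $P$ is a
counterexample now reads
\begin{equation}\label{e:counter}
\Phi+\kappa-1<2\log m-C.
\end{equation}
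In particular, $\Phi$ and $\kappa$ are $O(\log m)$. We will reach a contradiction
by proving
\begin{equation}\label{e:goal}
\Phi\ge2\log m-2\log\kappa-O(1).
\end{equation}

Many further bases with a small loss are supplied by Greene's exchange theorem
\cite{Gre}: \emph{If $B,B'$ are bases and $T\subseteq B$, then there is
$T^*\subseteq B'$ such that $T\cup(B'\setminus T^*)$ and $(B\setminus T)\cup T^*$
are both bases.} For $B=B_i$ and $B'=B_j$, $i\ne j$, the losses of the two new
bases add up to $\ell(B_i)+\ell(B_j)$. So each of them has loss $O(\kappa)$ and
weight $m-O(\log m)$.

For a vector $v$ we define $f_v\colon P\to\{-1,0,1\}$ by
$$f_v(x):=\mathbf 1[x+v\in P]-\mathbf 1[x-v\in P].$$
In a cube, $f_v$ changes its sign along the $v$-edges and is constant along all
other edges. The next lemma says that for $u\in B_i$, $i\geq2$, the function $f_u$
typically also changes its sign along one fixed direction from $B_1$.

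\begin{lemma}\label{l:twins}
For each $i\in\{2,\ldots,t\}$ there is an injective map $\pi$ from a subset of
$B_i$ to $B_1$ with the following property. Call a point $x\in P$ \emph{regular}
for $u\in B_i$ if $a=\pi(u)$ is defined and
$$f_u\bigl(x+f_a(x)a\bigr)=-f_u(x)\ne0$$
(which forces $f_a(x)\ne0$). Then there are at least $nm-O(n\log m)$ pairs
$(x,u)$ with $x$ regular for $u$.
\end{lemma}

\heading{Proof. } Let $i=2$, say. The norms $\|.\|_1$ and $\|.\|_2$ of functions
refer to the uniform probability measure on $P$. For a subspace $W$, let $E_W$ be
the operator of averaging over the sets $P\cap(x+W)$. A set of vectors written in
place of $W$ stands for its span, and we write $\delta$ for $\delta_P$. By
Lemma~\ref{l:line},
\begin{equation}\label{e:approx}
\|f_v-E_Wf_v\|_1=O(\delta(v,W)/n),\qquad 0\le w(v)-\|f_v\|_2^2=O(\delta(v,W)/n).
\end{equation}
For an ordered basis $B$ and for $T\subseteq B$, (H3) and (H2) give
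\begin{equation}\label{e:defects}
\sum_j\delta(b_j,W_{j-1})=n(m-w(B)),\qquad
\sum_{b\in B\setminus T}\delta(b,T)\le n(m-w(B)).
\end{equation}
In particular, $\sum_{u\in B_2}(w(u)-\|f_u\|_2^2)=O(\log m)$. The proof has three
stages.

\emph{First stage: the effect of averaging.} We list $B_2$ as $u_1,u_2,\ldots$ in
order of nonincreasing weight. For $T\subseteq B_1$ we define
$$T':=\{u_j:\ u_j\mbox{ is in the span of }T\cup\{u_1,\ldots,u_{j-1}\}\}.$$
The map $T\mapsto T'$ is monotone and $|T'|=|T|$. The set
$T\cup(B_2\setminus T')$ is obtained by the greedy algorithm, so it is a heaviest
basis among those completing $T$ by vectors of $B_2$. By Greene's theorem its
weight is $m-O(\log m)$. Therefore $w(T')=w(T)+O(\log m)$, and by
(\ref{e:approx}) and (\ref{e:defects}),
\begin{equation}\label{e:keep}
\sum_{u\in B_2\setminus T'}\|f_u-E_Tf_u\|_1=O(\log m).
\end{equation}

Next we show that $E_T$ nearly annihilates the remaining functions $f_u$. Let
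$U=B_1\setminus T$, let $v_1,\ldots,v_k$ be the elements of $B_2\setminus U'$, and
let $V_j$ be the span of $U\cup\{v_1,\ldots,v_j\}$; thus $V_k=V$. For a uniformly
random $X\in P$, let $Y$ be $X$ modulo the span of $T$, and let $X_j:=X\bmod V_j$.
The pair $(Y,X_0)$ determines $X$. Applying (\ref{e:basic}) within cosets, we
bound the mutual information:
$$I(Y;X_0)=m-H(X\mid Y)-H(X\mid X_0)\le m-w(T)-w(U)=O(\log m).$$
The function $g_j:=E_{V_{j-1}}f_{v_j}$ depends only on $X_{j-1}$ and satisfies
$|g_j|\le1$. Moreover, $\E[g_j\mid X_j]=0$, since $f_{v_j}$ sums to zero on every
line parallel to $v_j$. By the chain rule, Pinsker's inequality, and Jensen's
inequality,
$$I(Y;X_0)=\sum_jI(Y;X_{j-1}\mid X_j)\ge\frac12\sum_j\E\bigl(\E[g_j\mid Y,X_j]^2\bigr)
\ge\frac12\sum_j\|E_Tg_j\|_2^2.$$
Also $\sum_j\|f_{v_j}-g_j\|_1=O(\log m)$ by (\ref{e:approx}) and
(\ref{e:defects}). Hence
$\sum_{u\in B_2\setminus U'}\|E_Tf_u\|_2^2=O(\log m)$.

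Comparing this with (\ref{e:keep}), we see that the vectors of $B_2$ lying in
neither $T'$ nor $U'$ have total weight $O(\log m)$. Since
$w(T')+w(U')=w(B_2)+O(\log m)$, the same holds for the vectors lying in both. As
$\|E_Tf_u\|_2^2\le w(u)$, we conclude that
\begin{equation}\label{e:kill}
\sum_{u\in T'}\|E_Tf_u\|_2^2=O(\log m).
\end{equation}

\emph{Second stage: the definition of $\pi$.} Let $T$ be a uniformly random subset
of $B_1$. For $u\in B_2$, let $\beta_u(T):=1$ if $u\in T'$ and $\beta_u(T):=-1$
otherwise. This is a monotone Boolean function. We have
$|\E\beta_u|\le\Pr[\beta_u(T)=\beta_u(B_1\setminus T)]$, and so the previous
paragraph gives
\begin{equation}\label{e:balanced}
\sum_uw(u)\,|\E\beta_u|=O(\log m).
\end{equation}
We show that most of the $\beta_u$ are governed by one variable; this is an easy
monotone relative of the theorem of Friedgut, Kalai, and Naor \cite{FKN}. Let
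$$\Inf_{u,a}:=\Pr\bigl[u\in(T\cup\{a\})'\setminus(T\setminus\{a\})'\bigr],\quad
\Inf_u:=\sum_{a\in B_1}\Inf_{u,a},\quad M_u:=\max_a\Inf_{u,a}.$$
Since $|T'|=|T|$, we have $\sum_u\Inf_{u,a}=1$ for every $a$.

The number $|T'\cap\{u_1,\ldots,u_j\}|=|T|+j-{\rm rank}(T\cup\{u_1,\ldots,u_j\})$
is a supermodular function of $T$. The function $w(T')$ is a nonnegative
combination of these, so it is supermodular as well. Consequently,
\begin{equation}\label{e:influence}
\sum_uw(u)\Inf_u=2\,\E\sum_{a\in B_1\setminus T}\bigl(w((T\cup\{a\})')-w(T')\bigr)
\le2\,\E\bigl[w(B_2)-w(T')\bigr]=w(B_2)+O(\log m).
\end{equation}
The Fourier coefficients of the monotone function $\beta_u$ satisfy
$|\hat\beta_u(\{a\})|=\Inf_{u,a}$ and $\sum_Q|Q|\hat\beta_u(Q)^2=\Inf_u$ (see
\cite[Chapter~2]{OD}). By Parseval's identity,
$$\Inf_u\ge2\bigl(1-(\E\beta_u)^2\bigr)-\sum_a\Inf_{u,a}^2\ge2-2|\E\beta_u|-M_u\Inf_u.$$
So $\Inf_u\ge1-2|\E\beta_u|$ always, and $\Inf_u\ge\frac43-2|\E\beta_u|$ if
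$M_u\le\frac12$. By (\ref{e:balanced}) and (\ref{e:influence}), the vectors with
$M_u\le\frac12$ have total weight $O(\log m)$. For every other $u$ we let $\pi(u)$
be a vector $a$ with $\Inf_{u,a}>\frac12$. This map is injective because
$\sum_u\Inf_{u,a}=1$.

\emph{Third stage: counting the regular points.} For $a=\pi(u)$ and
$T\subseteq B_1\setminus\{a\}$, we write $T^+:=T\cup\{a\}$ and
$$\eta_u(T):=\mathbf 1[u\notin T']\,\|f_u-E_Tf_u\|_1
+\mathbf 1[u\in(T^+)']\,\|E_{T^+}f_u\|_2^2+\delta(a,T)/n.$$
Let $\eta_u$ be the average of $\eta_u(T)$ over these $T$. Then
$\sum_u\eta_u=O(\log m)$ by (\ref{e:keep}), (\ref{e:kill}), (\ref{e:defects}), and
the injectivity of $\pi$. Both indicators equal $1$ for more than half of the sets
$T$. We fix such a set with $\eta_u(T)\le2\eta_u$.

Let $g:=E_Tf_u$ and $\varphi(x):=x+f_a(x)a$. We apply Lemma~\ref{l:line} to $a$ and
the span of $T$, noting that $g$ is constant on the layers. Consider a coset of the
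span of $T^+$ with $N$ points of $P$, of which $N'$ are marked. In case (b), the
sizes of the two main layers differ by at most $N'$. So in both cases, for every
unmarked $x$, the average of $g$ over the coset is
$\frac12(g(x)+g(\varphi(x)))+O(N'/N)$. It follows that
$$\|g+g\circ\varphi-2E_{T^+}f_u\|_1=O(\eta_u).$$
We also have $\|f_u-g\|_1=O(\eta_u)$ and $\|E_{T^+}f_u\|_2^2=O(\eta_u)$. All these
functions are bounded, and each point has at most three preimages under $\varphi$.
Hence $\|f_u+f_u\circ\varphi\|_2^2=O(\eta_u)$. Since $f_u$ has integer values, at
least $n\|f_u\|_2^2-O(\eta_un)$ points are regular for $u$. Summing over the domain
of $\pi$ proves the lemma.
\proofend

A \emph{twin pair} is an ordered pair $(\pm\pi(u),\pm u)$ with any choice of the
two signs, where $u\in B_i$, $i\ge2$, is in the domain of $\pi$. Each vector belongs
to at most four twin pairs. The \emph{shift} of a twin pair $(a,u)$ is the nonzero
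vector $a-u$. The pair is a \emph{link at $x$} if $a,u\in D(x)$. A \emph{bundle at
$x$} consists of $t-1$ links $(a,u_2),\ldots,(a,u_t)$ at $x$ with $u_i\in\pm B_i$.

\begin{lemma}\label{l:links}
{\rm(i)} For all but $O(n\log m)$ choices of a point $x$ and a link $(a,u)$ at $x$,
the point $x+a-u$ lies in $P$ and $(a,u)$ is a link at it.

{\rm(ii)} All but $O(n(\log m)/m)$ points $x$ have at least $\frac14\deg x$
pairwise disjoint bundles.
\end{lemma}

\heading{Proof. } (i) Regularity is not affected by changing the signs of $u$ and
$\pi(u)$. Since $w(B_i)\le m$, there are only $O(n\log m)$ pairs $(x,u)$ such that
$x$ is incident to a $u$-edge but is not regular for $u$. Let $(a,u)$ be a link at a
point $x$ that is regular for $u$. Then $f_a(x)=f_u(x)=1$ and $f_u(x+a)=-1$, so
$y:=x+a-u\in P$ and $u\in D(y)$. If $y$ is regular for $u$ too, then $f_a(y)\ne0$.
As $y-a=x-u\notin P$, we get $a\in D(y)$. Thus each exception is caused by an
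irregular pair $(x,u)$ or $(y,u)$, and each such pair causes $O(1)$ exceptions.

(ii) There are at most $nm$ pairs $(x,a)$ with $a\in B_1$ and $f_a(x)\ne0$. For each
$i\geq 2$, at least $nm-O(n\log m)$ of them have the form $(x,\pi(u))$ with $x$
regular for $u\in B_i$. So $nm-O(n\log m)$ of them have this form for all $i$
simultaneously, and each of these yields a bundle. If $k(x)$ bundles arise at $x$
in this way, they use $tk(x)$ distinct vectors of $D(x)$. Since
$\sum_x\deg x\le tnm$, the nonnegative numbers $\deg x-tk(x)$ add up to
$O(n\log m)$. If $k(x)<\frac14\deg x$, then this number is at least $m/8$ by
(\ref{e:mindeg}).
\proofend

\section{Large fibers of bounded dimension}\label{s:fibers}

To prove (\ref{e:goal}), we need a partition of $P$ into large parts of bounded
dimension. The directions in use may vary from one region of $P$ to another, and so
we first cut $P$ into cells and then choose a subspace in each cell. It matters
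that the next two lemmas have errors $O(\kappa n)$, rather than just $O(n\log m)$;
this is what gives a linear error term in the theorem.

Let $J(x)$ be the set consisting of the vectors in $D(x)$ and of the links at $x$.
We call its elements \emph{items}, and we give shift $0$ to the items from $D(x)$.
We have $\deg x\le|J(x)|\le3\deg x$. We define
$$\rho(x,y):=\frac{|J(x)\triangle J(y)|}{|J(x)\cup J(y)|}
\le\frac{5\,|D(x)\triangle D(y)|}{\max(\deg x,\deg y)}.$$
If all possible items are ordered uniformly at random, then $\rho(x,y)$ is the
probability that $J(x)$ and $J(y)$ have different first elements. (This is Broder's
min-wise hashing \cite{Bro}.) In particular, $\rho$ satisfies the triangle
inequality.

\begin{lemma}\label{l:rho}
The sum of $\rho(x,y)$ over all edges $\{x,y\}$ of $P$ is $O(\kappa n)$.
\end{lemma}

\heading{Proof. } For $b,v\in\bigcup_iB_i$, let $\Sigma(b,v)$ be the sum of
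$1/\max(\deg x,\deg y)$ over the $b$-edges $\{x,y\}$ with
$D(x)\cap\{v,-v\}\ne D(y)\cap\{v,-v\}$. It suffices to show that
$\sum_{b,v}\Sigma(b,v)=O(\kappa n)$.

Let $B=\{b_1,b_2,\ldots\}\subseteq\bigcup_iB_i$ be a basis. For $i<j$, the ends of a
$b_i$-edge lie in one coset of $W_{j-1}$. So if the edge is counted in
$\Sigma(b_i,b_j)$, one of its ends is a minority point for $b_j$ or for $-b_j$. For a
fixed $j$, the edges at one point contribute at most $1$ in total. By
Lemma~\ref{l:flag} with an optimal partition,
$\sum_{i<j}\Sigma(b_i,b_j)\le n\ell(B)/\gamma$. Reversing the order, we obtain
\begin{equation}\label{e:onebasis}
\sum_{b,v\in B,\ b\ne v}\Sigma(b,v)\le2n\ell(B)/\gamma.
\end{equation}
This takes care of distinct $b,v$ from the same $B_i$.

Now let $v\in B_i$ and $b\in B_j$, $i\ne j$. For each $T\subseteq B_i$ we fix
$T^*\subseteq B_j$ as in Greene's theorem, and we choose $T$ uniformly at random. Let
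$\chi_v$ and $\xi_b$ be the $\pm1$ indicators of the events $v\in T$ and $b\in T^*$.
The vectors $b$ and $v$ lie together in one of the two new bases with probability
$\frac12(1-\E\xi_b\chi_v)$. The $\chi_v$ are orthonormal, so for each $b$ this
probability is at least $\frac14$ for all but at most three $v\in B_i$. Averaging
(\ref{e:onebasis}) over the new bases bounds the contribution of the nonexceptional
pairs by $O(\kappa n)$.

For each $b$ there remain $O(1)$ vectors $v$, including $v=b$. They contribute
$O(n)$, since the sum of $1/\max(\deg x,\deg y)$ over all edges is at most $n$.
\proofend

Let $r:=100$, and let us choose $r$ independent random orderings of all possible
items. The \emph{label} of $x$ is the $r$-tuple of the first elements of $J(x)$ in
these orderings. Its entries are independent and uniform in $J(x)$. A \emph{cell} is
the set of all points with a given label. For a cell $R$, let $W_R$ be the span of
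the $r$ shifts in its label. The nonempty intersections of $R$ with the cosets of
$W_R$ are the \emph{fibers}; they have dimension at most $r$.

An edge is \emph{cut} if its ends lie in different cells. From now on, minority
points are taken with respect to the set $R$ and the subspace $W_R$. We set
$$\Delta:=\mbox{(number of cut edges)}+\sum_R\sum_{v\in S}\mu_R(v,W_R).$$

\begin{lemma}\label{l:Delta}
We have $\E\Delta=O(\kappa n)$.
\end{lemma}

\heading{Proof. } An edge $\{x,y\}$ is cut with probability at most $r\rho(x,y)$, so
Lemma~\ref{l:rho} bounds the first term.

Let $\FF$ be a partition of $P$ with score $\Phi n$, and let $\FF_R$ be its
restriction to $R$. We fix $i$ and apply Lemma~\ref{l:flag} to $R$, to $\FF_R$, and
to an independent list that begins with a basis of $W_R$ and continues with all but
at most $r$ vectors of $B_i$. The omitted vectors contribute $O(|R|)$, and $\mu_R$ is
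monotone in the subspace. Thus
$$\sum_{b\in B_i}2e_R(b)+\gamma\sum_{v\in\pm B_i}\mu_R(v,W_R)
\le|R|\log|R|-\sigma(\FF_R)+O(|R|).$$
Conditioning on the cell does not increase the entropy of the partition $\FF$, and
restriction does not increase dimensions. Hence the right-hand sides add up to at
most $n\log n-\sigma(\FF)+O(n)$. It follows that
$\gamma\sum_R\sum_{v\in\pm B_i}\mu_R(v,W_R)$ is at most $n\ell(B_i)+O(n)$ plus twice
the number of cut edges.
\proofend

We estimate the size of a fiber by the following standard observation on almost
periods. For a finite set $F$, let $\partial(F,s):=|\{x\in F:x+s\notin F\}|$. Clearly
$\partial(F,s+s')\le\partial(F,s)+\partial(F,s')$.

\begin{lemma}\label{l:periods}
Let $F\neq\emptyset$ and $\eps>0$, and let $Q$ be a set of nonzero vectors with
$\partial(F,s)\le\eps|F|$ for all $s\in Q$. Let $L=\lfloor1/(2\eps)\rfloor$. Then
$2|F|\ge L|Q|$, and if $Q$ contains $k$ linearly independent vectors, then
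$2|F|\ge L^k/k!$.
\end{lemma}

\heading{Proof. } Every sum of $L$ elements of $Q\cup\{0\}$ has at least $|F|/2$
representations as a difference of two points of $F$. So there are at most $2|F|$
such sums. There are at least $L|Q|$ of them, by the inequality
$|A+A'|\ge|A|+|A'|-1$ for finite nonempty subsets of $V$. In the second case there
are at least $\binom{L+k}k$.
\proofend

Let $F$ be a fiber in a cell $R$. We call a twin pair $(a,u)$ \emph{steady} for $F$ if
$a-u\in W_R$, more than half of the points $x\in F$ have $x+a\in R$, and more than
half of the points $y$ of the fiber $F':=R\cap(F+a+W_R)$ have $y-u\in R$. We set
$$Z(F):=1+\frac1{|F|}\sum_{(a,u)\ {\rm steady}}\partial(F,a-u).$$
If $(a,u)$ is steady, $x\in F$, and $x+a-u\notin F$, then $x$ is a minority point for
$a$, or $x+a$ is a minority point for $-u$. A given minority point for a given vector
arises in this way $O(1)$ times. So $\sum_F|F|Z(F)=n+O(\Delta)$. Writing $F(x)$ for
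the fiber of $x$ and $z(x):=\E Z(F(x))\ge1$, we obtain
\begin{equation}\label{e:z}
\sum_{x\in P}z(x)=O(\kappa n).
\end{equation}

\begin{claim}\label{c:large}
There is a set $G$ of all but $O(nm^{-1/4}\log m)$ points of $P$ such that every
$x\in G$ satisfies
\begin{equation}\label{e:large}
|F(x)|=\Omega\bigl(m^2/z(x)^2\bigr)
\end{equation}
with probability at least $\frac14$.
\end{claim}

\heading{Proof. } For a point $x$ with fiber $F$, cell $R$, and shifts
$s_1,\ldots,s_r$ in its label, we consider four events.
\begin{itemize}
\item[(E1)] $\sum_j\partial(F,s_j)\le m^{-3/4}|F|$.
\item[(E2)] At most $m/40$ links at $x$ have shift in $W_R$ but are not steady for $F$.
\item[(E3)] $\dim W_R\ge3$, or at most $\frac1{10}\deg x$ links at $x$ have shift
outside $W_R$.
\item[(E4)] $Z(F)\le8z(x)$.
\end{itemize}

For (E1), we note that $\sum_F\sum_j\partial(F,s_j)$ counts the pairs $(x,j)$ for
which $x+s_j$ is not in the cell of $x$. Suppose that $(a,u)$ is a link both at $x$
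and at $y=x+a-u$, and let us condition on its being the $j$th entry of the label of
$x$. Then it is also the $j$th entry for $y$ with probability at least
$|J(x)|/|J(x)\cup J(y)|\ge1-\rho(x,y)$. The other orderings are independent of the
condition. So the two labels differ with probability at most
$$r\rho(x,y)\le r\bigl(\rho(x,x+a)+\rho(x+a,y)\bigr).$$
Both pairs on the right are edges, and each edge occurs here for $O(1)$ choices of $x$
and $(a,u)$. A given item is the $j$th entry with probability at most $2/m$.
Lemmas~\ref{l:links}(i) and~\ref{l:rho} now give
$\E\sum_F\sum_j\partial(F,s_j)=O(n(\log m)/m)$. Hence the expected number of points
violating (E1) is $O(nm^{-1/4}\log m)$.

For (E2), let $(a,u)$ be a link at $x$ that has shift in $W_R$ and is not steady. If
neither $\{x,x+a\}$ nor $\{x,x+u\}$ is cut, then $x+u\in F'$, and so $x$ is a minority
point for $a$, or $x+u$ is a minority point for $-u$. The total number of such links
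over all $x$ is therefore $O(\Delta)$. The expected number of points violating (E2) is
thus $O(n(\log m)/m)$.

Let $G$ consist of the points that satisfy Lemma~\ref{l:links}(ii) and for which (E1)
and (E2) hold together with probability at least $\frac78$. By Markov's inequality,
$G$ has the required size.

For (E3), we reveal the entries of the label one by one. As long as more than
$\frac1{10}\deg x$ links have shift outside the current span, the next entry raises
the dimension with probability at least $\frac1{30}$. So (E3) fails with probability
at most $\Pr[{\rm Bin}(100,\frac1{30})\le2]<\frac12$. Finally, (E4) fails with
probability at most $\frac18$. Hence for $x\in G$ all four events occur with
probability at least $\frac14$. We check that they imply (\ref{e:large}).

If $\dim W_R\ge3$, then (E1) and Lemma~\ref{l:periods} give $|F|=\Omega(m^{9/4})$.
Otherwise, by (E2), (E3), and (\ref{e:mindeg}), at least
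$(\frac14-\frac1{10})\deg x-\frac m{40}\ge\frac m{20}$ pairwise disjoint bundles at $x$
consist of steady links. Let $Z:=Z(F)$. By (E4) it suffices to show that
$|F|=\Omega(m^2/Z^2)$. We may assume $Z\le m/80$, since $|F|\ge1$.

For $t=3$, one of these bundles satisfies
$\partial(F,a-u_2)+\partial(F,a-u_3)\le20Z|F|/m$. The points $a,u_2,u_3$ are not
collinear, so the two shifts are linearly independent. Lemma~\ref{l:periods} gives
$|F|=\Omega(m^2/Z^2)$.

For $t=2$, at least $m/40$ of the links satisfy $\partial(F,a-u)\le40Z|F|/m$. By the
assumption on $S$, they have at least $m/80$ distinct shifts. Lemma~\ref{l:periods}
gives $|F|=\Omega(m^2/Z)$, which suffices because $Z\ge1$.
\proofend

\heading{Finishing the proof of Proposition~\ref{p:main}. } We repeat the random
construction independently, obtaining partitions $\FF_1,\FF_2,\ldots$ of $P$ into
fibers. For $x\in G$, let $j(x)$ be the first index for which (\ref{e:large}) holds.
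Since $\E j(x)\le4$, we can fix an outcome with $\sum_{x\in G}j(x)\le4n$. Let
$G_j:=\{x\in G:j(x)=j\}$.

Let $\FF$ consist of the nonempty sets $F\cap G_j$ with $F\in\FF_j$, and of the points
outside $G$ as singletons. By the concavity of the logarithm and by $\log y\le y$,
$$\sum_{F\in\FF_j}|F\cap G_j|\log\frac{|F|}{|F\cap G_j|}\le|G_j|\log\frac n{|G_j|}
\le j|G_j|+2^{-j}n,$$
and the sum of these bounds over $j$ is at most $5n$. All parts of $\FF$ have dimension
at most $r$. Therefore
$$\Phi n\ge\sigma(\FF)\ge\sum_{x\in G}\bigl(2\log m-2\log z(x)\bigr)-O(n)
\ge n\bigl(2\log m-2\log\kappa-O(1)\bigr),$$
where we used $(n-|G|)\log m=O(n)$, the estimate (\ref{e:z}), and concavity again. This
is (\ref{e:goal}). Together with (\ref{e:counter}) it yields
$C<2\log\kappa-\kappa+O(1)=O(1)$, which is false if $C$ was chosen sufficiently large.
Proposition~\ref{p:main} is proved.
\proofend

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

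In this section the implicit constants may depend on $d$.

\heading{The upper bound. } Most norms on $\R^d$ have the following two properties.
\begin{itemize}
\item The unit sphere contains no segment (Klee \cite{Kle}).
\item Every finite set of unit vectors, no two of them antipodal, can be partitioned
into $d$ sets that are linearly independent over $\Q$. This is the result of Alon,
Buci\'c, and Sauermann \cite[Sections~5--6]{ABS} that such a set of rational rank $k$
has at most $dk$ elements, combined with Edmonds' matroid partition theorem \cite{Edm}.
It is stated in this form in \cite[Section~2.1]{ABD}.
\end{itemize}
Given $n$ points, we take one vector from each antipodal pair of unit vectors occurring
as their differences, and we split these vectors into independent sets $B_1,\ldots,B_d$.
We work in the rational span of the points.

For $d=2$, two distinct translates of a strictly convex unit circle meet in at most two
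points. So Proposition~\ref{p:main} applies with $t=2$. For $d\ge3$, no three unit
vectors are collinear, and we apply the proposition with $t=3$ to every triple of the
$B_i$. Each $B_i$ belongs to a $3/d$ fraction of the triples, so we can average. In both
cases we get
$$u_{\|.\|}(n)\le\frac d2\,n(\log n-2\log\log n+C).$$

\heading{The lower bound. } We first find suitable unit vectors. In the plane, a norm
whose unit circle contains a segment has $\Omega(n^2)$ unit distances, so we may assume
strict convexity. Following \cite{GST}, we observe that the length of a horizontal chord
of the unit disk goes continuously to $0$ as the chord moves up from the origin. Hence
for every $k$ and for a sufficiently short horizontal vector $v$, there are
$p_1,\ldots,p_k$ such that the $2k$ vectors $p_j$ and $p_j+jv$ are distinct unit vectors
in the open upper halfplane.

For $d\ge3$ we use the next lemma. It is a variant of the result on $K_{d,k}$ in
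\cite{GST}, with the $d$ points of one class placed in a two-dimensional lattice. The use
of a piecewise linear norm and of Brouwer's theorem is as in \cite[Section~3]{ABD}.

\begin{lemma}\label{l:polygons}
Let $d\ge3$ and $k\ge1$. For all norms on $\R^d$ outside a nowhere dense set, there are
vectors $p_1,\ldots,p_k,v_1,v_2$ such that the $dk$ vectors $p_j+iv_1+i^2v_2$, where
$1\le i\le d$ and $1\le j\le k$, are distinct unit vectors in an open halfspace with
$0$ on its boundary.
\end{lemma}

\heading{Proof. } Let $\|.\|_0$ be any norm. We choose linear coordinates so that
$\|(0,\ldots,0,1)\|_0=1$ and $|x_d|\le\|x\|_0$ for all $x$. For a small $\eps>0$ we set
$$z_{ij}:=\bigl(\eps i,\eps j,0,\ldots,0,1+\eps-\eps^3(i^2+j^2)\bigr),\qquad
\lambda_{ij}(x):=x_d+2\eps^2(ix_1+jx_2).$$
Then
$$\lambda_{ij}(z_{i'j'})=1+\eps+\eps^3\bigl(i^2+j^2-(i-i')^2-(j-j')^2\bigr),$$
while $|\lambda_{ij}|\le1+O(\eps^2)$ on the unit ball of $\|.\|_0$, with a constant
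depending on $k$ and on the norm. So $\lambda_{ij}(z_{ij})$ is strictly larger than
$|\lambda_{ij}|$ on that ball and at all the other points $z_{i'j'}$. These inequalities
survive a small perturbation of the functionals. We may thus assume that
$\lambda_{1j},\ldots,\lambda_{dj}$ are linearly independent for each $j$ and, after
rescaling, that $\lambda_{ij}(z_{ij})=1$.

Let $\theta:=(1-\eps)/\max_{i,j}\|z_{ij}\|_0$, and let
$$\|x\|_*:=\max\Bigl(\theta\|x\|_0,\ \max_{i,j}|\lambda_{ij}(x)|\Bigr).$$
We have $\theta\|x\|_0\le\|x\|_*\le\|x\|_0$, and $\theta\to1$ as $\eps\to0$. So $\|.\|_*$
can be made arbitrarily close to $\|.\|_0$. It remains to prove the assertion for all
norms $\|.\|$ sufficiently close to $\|.\|_*$.

Near $z_{ij}$, the norm $\|.\|_*$ coincides with $\lambda_{ij}$. Hence on a small closed
ball around $0$, the map $q\mapsto(\|z_{ij}+q\|_*-1)_{i=1}^d$ agrees with an invertible
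linear map $\Lambda_j$. Let $\Psi_j$ be the corresponding map for $\|.\|$. If $\|.\|$ is
close enough to $\|.\|_*$, then $q\mapsto q-\Lambda_j^{-1}\Psi_j(q)$ sends the ball into
itself. Brouwer's fixed point theorem yields $q_j$ with $\Psi_j(q_j)=0$. The unit vectors
$z_{ij}+q_j$ have the required form with $v_1=(\eps,0,\ldots,0)$ and
$v_2=(0,\ldots,0,-\eps^3)$. If the ball is small, they are distinct and their last
coordinates are positive.
\proofend

So most norms on $\R^d$, $d\ge3$, have such vectors for all $k$. We now define
$$A_k:=\{0,p_1\}+\cdots+\{0,p_k\}+
\begin{cases}\{0,\ldots,k^2-1\}v&\mbox{for }d=2,\\
\{0,\ldots,k-1\}v_1+\{0,\ldots,k-1\}v_2&\mbox{for }d\ge3.\end{cases}$$
Then $|A_k|\le N_k:=2^kk^2$. If a set has the form $A=A'+\{0,\ldots,L-1\}s$, then each of
its maximal progressions with difference $s$ has at least $L$ terms, and so
$\partial(A,s)\le|A|/L$. By the subadditivity of $\partial$, each of our $dk$ unit vectors
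$u$ satisfies $\partial(A_k,u)\le(\frac12+O(1/k))|A_k|$. No two of these vectors are equal
or antipodal. Thus $A_k$ has at least $(\frac d2k-O(1))|A_k|$ unit distances.

Finally, we let $A_0$ be a single point and $N_0:=1$. Given $n$, let $k$ be the largest
integer with $N_k\le n$; then $k=\log n-2\log\log n+O(1)$. We assemble an $n$-point set
from disjoint translates of the sets $A_j$. We use $A_k$ as long as at least $N_k$ points
remain to be placed, then $A_{k-1}$ as long as at least $N_{k-1}$ points remain, and so
on. For $0\le i<k$, fewer than $N_{k-i}\le2^{-i}n$ points end up in copies of $A_j$ with
$j<k-i$. So the average of the index $j$ over all points is at least $k-2$, and our set has
at least $(\frac d2k-O(1))n$ unit distances. This concludes the proof of
Theorem~\ref{t:main}.
\proofend

\end{document}
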